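\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}[1]{\langle #1\rangle}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\length}{length}
\newcommand{\parbf}[1]{\par\medskip\noindent\textbf{#1}}

\swapnumbers
\newtheorem{mainthm}{Main theorem}[section]
\newtheorem{lem}[mainthm]{Lemma}
\newtheorem{prop}[mainthm]{Proposition}
\newtheorem{keylem}[mainthm]{Key lemma}
\newtheorem{faclem}[mainthm]{Factorization lemma}

\begin{document}

\title{Metric-minimizing discs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Petrunin and Stadler, a metric-minimizing disc in a $\CAT(0)$ space is a $\CAT(0)$ disc-retract in its length metric.
We give a simpler proof of this theorem in its full generality.
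\end{abstract}

\section{Introduction}

\parbf{Main result.}
Consider a disc in $\RR^3$ whose boundary is held fixed.
Suppose that it cannot be moved so that some intrinsic distance decreases and none increases.
Then the disc has nonpositive curvature.
Anton Petrunin and Stephan Stadler \cite{PS} proved a version of this statement for continuous discs in arbitrary $\CAT(0)$ spaces.
Let us recall their setting.

Let $f\colon X\to Y$ be a continuous map from a topological space to a metric space.
The \emph{$f$-length} of a path $\alpha$ in $X$ is the length of $f\circ\alpha$.
We write $\lm{x-y}_f\in[0,\infty]$ for the infimum of the $f$-lengths of paths from $x$ to $y$.
Identifying points at distance zero, we obtain a metric space $\lm{X}_f$, in which infinite distances are allowed.

Let $\DD\subset\RR^2$ be the closed unit disc and $\Sph^1=\partial\DD$.
For a continuous map $s\colon\DD\to Y$, let $\delta_s\colon\Sph^1\to\lm{\DD}_s$ be the restriction of the projection $\DD\to\lm{\DD}_s$.
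Suppose that a continuous map $s'\colon\DD\to Y$ coincides with $s$ on $\Sph^1$.
A \emph{majorization} is a short (that is, $1$-Lipschitz) map $\mu\colon\lm{\DD}_s\to\lm{\DD}_{s'}$ such that $\mu\circ\delta_s=\delta_{s'}$.
The map $s$ is a \emph{metric-minimizing disc} if $\delta_s$ is rectifiable and, for every such $s'$, every majorization preserves distances.

Finally, let $\delta\colon\Sph^1\to W$ be a closed curve in a topological space.
Its mapping cylinder $W_\delta$ is obtained by attaching $\Sph^1\times[0,1]$ to $W$ along $(\theta,0)\sim\delta(\theta)$.
If $W_\delta$ is homeomorphic to $\DD$, then $W$ is called a \emph{disc-retract with boundary curve~$\delta$}.

\begin{mainthm}[Petrunin--Stadler]\label{thm:main}
For any metric-minimizing disc $s\colon\DD\to Y$ in a $\CAT(0)$ space $Y$, the space $\lm{\DD}_s$ is a $\CAT(0)$ disc-retract with boundary curve $\delta_s$.

If moreover $s|_{\Sph^1}$ is a simple closed curve, then $\lm{\DD}_s$ is homeomorphic to $\DD$.
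\end{mainthm}

The theorem grew out of Alexandrov's work on ruled surfaces \cite{A} and Petrunin's note \cite{P}, which introduced the approximation by polyhedral discs.
Alexander Lytchak and Sophia Wagner \cite{LW} proved a $\CAT(\kappa)$ version along the lines of \cite{PS}; they use a weaker notion of minimality and assume that the projection $\DD\to\lm{\DD}_s$ is continuous.
Lytchak and Stadler \cite{LS} point out that the proof in \cite{PS} becomes shorter for Lipschitz maps.
We make neither assumption.

The proof in \cite{PS} starts with a study of the space $\lm{\DD}_s$ by means of a second pseudometric and the monotone-light factorization.
Next, geodesic graphs in this space are made metric-minimizing and filled with possibly degenerate polygons.
The passage to the limit uses a Gromov--Hausdorff compactness theorem for $\CAT(0)$ disc-retracts, based on the isoperimetric inequality, as well as an extension lemma and repeated ultralimits.

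We keep the polyhedral approximation, but change each of these three steps.
\begin{itemize}
\item Graphs are drawn in $\DD$ itself and are made of almost shortest arcs.
This requires no information about $\lm{\DD}_s$, and no minimality.
\item The polyhedral disc is found by minimizing one convex function of its vertices, which are placed in $Y\times\RR^2$ instead of $Y$.
The plane component of the minimizer is automatically a Tutte embedding.
Therefore no triangle degenerates, and we get a genuine disc.
\item We take a single ultralimit over all finite subsets of $\DD$.
Both compactness and the topology of the limit are read off from the geodesics that start at one boundary point.
\end{itemize}
Minimality then embeds $\lm{\DD}_s$ isometrically in the limit.
To see that the embedding is onto, we only need completeness of $\lm{\DD}_s$, which is proved by collapsing one continuum.

Several devices come from \cite{PS}: rerouting arcs along earlier ones, coning off the boundary by geodesics, projecting from the ultrapower of $Y$, and using Moore's theorem and the mapping cylinder to test minimality.
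The product with $\RR^2$ appears in \cite{LS}, where it serves to make the boundary curve simple.
Florestan Martin-Baillon \cite{MB} also obtains cone metrics from discrete energy minimizers; he treats degenerate triangles by perturbing the edge lengths.
Our estimate of cone angles adapts Roger Horn's midpoint proof \cite{H} that a closed spherical curve shorter than $2\pi$ lies in a hemisphere.

\parbf{Structure of the paper.}
Section~\ref{sec:defs} fixes conventions and lists the standard facts that we use.
Besides these, we quote only the theorems of Moore and Tutte; no statement from \cite{PS} is assumed.

In Section~\ref{sec:retracts} we show that minimality can be tested on disc-retracts and deduce that $\lm{\DD}_s$ is complete.

The next three sections do not involve metric-minimizing discs.
Section~\ref{sec:poly} constructs polyhedral $\CAT(0)$ discs.
In Section~\ref{sec:key} they are used to factor a continuous disc approximately on a finite set, and in Section~\ref{sec:fact} we pass to the limit.

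The main theorem is deduced in Section~\ref{sec:proof}.

\section{Definitions}\label{sec:defs}

\parbf{Nonpositive curvature.}
The distance in a metric space is denoted by $|x-y|$.
As in \cite{PS,LW}, $\CAT(0)$ spaces are complete and geodesic.
In such a space the distance function is convex, the geodesic $[x,y]$ is unique and depends continuously on its ends, and approximate midpoints of $x$ and $y$ converge to the midpoint.
Finite products of $\CAT(0)$ spaces are $\CAT(0)$.
For these facts see \cite[II.1, II.2]{BH}.
We need three more.
\begin{enumerate}[(A)]
\item\label{fact:min}
A continuous convex function on a $\CAT(0)$ space attains its minimum if its sublevel sets are bounded \cite[Chapter~2]{B}.
\item\label{fact:resh}
For any geodesic triangle in a $\CAT(0)$ space, there is a short map from its solid plane comparison triangle to the space that sends each side isometrically to the corresponding side.
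This is Reshetnyak's majorization theorem for triangles \cite{R}.
\item\label{fact:link}
A triangulated disc glued from nondegenerate flat triangles is $\CAT(0)$ if the total angle at each interior vertex is at least $2\pi$ \cite[II.5.4, II.5.6]{BH}.
\end{enumerate}
All triangulations are finite and simplicial.

\parbf{Ultralimits.}
Let $\omega$ be an ultrafilter on an arbitrary index set.
The ultralimit of pointed metric spaces $(W_i,o_i)$ consists of the families $(x_i)$ with $|x_i-o_i|$ bounded.
The distance is $\lim_\omega|x_i-y_i|$, and families at distance zero are identified.
It suffices to define $x_i$ for $\omega$-almost all $i$.

Geodesics and the midpoint comparison inequality pass to the ultralimit.
Thus an ultralimit of $\CAT(0)$ spaces is a geodesic space that satisfies the $\CAT(0)$ comparison, and its geodesics are the ultralimits of geodesics.
A $\CAT(0)$ space $Y$ is a complete convex subset of the ultralimit $Y^\omega$ of the constant family.
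Hence the nearest-point projection $Y^\omega\to Y$ is defined and short \cite[II.2.4]{BH}.

\parbf{Arcs and graphs.}
An \emph{arc} is an injective path or its image.
A \emph{finite graph} is a finite union of arcs that meet only at their ends.

Let $s$ be a continuous map from $\DD$ to a metric space.
By \emph{erasing loops}, any path $\alpha\colon[0,1]\to\DD$ with distinct ends can be turned into an arc in its image, with the same ends and no greater $s$-length.
Namely, consider the closed sets $T\subset[0,1]$ that contain $0$ and $1$ and are such that $\alpha$ has equal values at the two ends of each complementary interval.
Choose a minimal one by Zorn's lemma, and make $\alpha$ constant on its complementary intervals.
By minimality, the fibers of the new path are intervals, so it traces an arc monotonically.

We use the Jordan--Schoenflies theorem and the following related facts; see \cite{Moise}.
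An arc does not separate the plane.
Two paths in a disc intersect if their ends alternate along the boundary.
Any finite graph in the plane can be made polygonal by a homeomorphism of the plane \cite[Section~10]{Moise}.
In particular, a finite graph in a disc that contains the boundary circle is a subcomplex of a triangulation of the disc.

\section{Disc retracts}\label{sec:retracts}

\begin{prop}\label{prop:complete}
If $s\colon\DD\to Y$ is a metric-minimizing disc in a metric space, then $\lm{\DD}_s$ is complete.
\end{prop}

The proof relies on two lemmas, both of which will be needed again.
The first is a known consequence of Moore's theorem \cite{Moore}:
\textit{if a continuous map from $\Sph^2$ onto a Hausdorff space $\Sigma$ has connected fibers with nonempty connected complements, then $\Sigma$ is homeomorphic to $\Sph^2$.}

\begin{lem}\label{lem:moore}
Let $r$ be a continuous map from $\DD$ onto a Hausdorff space $W$.
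Suppose that each fiber of $r$ is connected and does not separate $\RR^2$.
Then $W$ is a disc-retract with boundary curve $r|_{\Sph^1}$.
\end{lem}

\begin{proof}
In the sphere $\RR^2\cup\{\infty\}$, collapse each fiber of $r$ to a point.
The equivalence relation is closed, so the quotient is Hausdorff; by Moore's theorem it is a sphere.
The boundary of the concentric disc $2\DD$ projects to a simple closed curve, and $2\DD$ projects to the closure of one of its sides.
By the Schoenflies theorem, the image of $2\DD$ is a disc.
This image is the mapping cylinder of $r|_{\Sph^1}$.
\end{proof}

\begin{lem}\label{lem:test}
Let $s\colon\DD\to Y$ be a metric-minimizing disc and $W$ a disc-retract with boundary curve $\delta$.
Let $q\colon W\to Y$ be a continuous map with $q\circ\delta=s|_{\Sph^1}$.
Suppose that a possibly discontinuous map $p\colon\DD\to W$ extends $\delta$ and satisfies
\[\lm{p(x)-p(y)}_q\le\lm{x-y}_s\]
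for all $x,y\in\DD$.
Then equality holds for all $x,y\in\DD$.
\end{lem}

\begin{proof}
The boundary of the disc $W_\delta$ is $\Sph^1\times\{1\}$.
Identify $W_\delta$ with $\DD$ so that $(\theta,1)$ corresponds to $\theta$.
Let $\rho\colon\DD\to W$ be the retraction that collapses the segments $\{\theta\}\times[0,1]$.
The map $s'=q\circ\rho$ coincides with $s$ on $\Sph^1$.

Applying $\rho$ to paths, we see that $\lm{a-b}_{s'}=\lm{a-b}_q$ for $a,b\in W$.
Also, $\lm{\theta-\delta(\theta)}_{s'}=0$ for $\theta\in\Sph^1$.
Thus $p$ induces a majorization $\lm{\DD}_s\to\lm{\DD}_{s'}$, and it has to preserve distances.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:complete}]
It suffices to find a limit for a sequence $x_n\in\DD$ such that $\lm{x_n-x_{n+1}}_s<2^{-n}$.
Choose a curve $\beta\colon[1,\infty)\to\DD$ such that $\beta(n)=x_n$ and the $s$-length of $\beta|_{[n,\infty)}$ is at most $2^{1-n}$.
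Its limit set
\[C=\bigcap_n\overline{\beta([n,\infty))}\]
is nonempty, compact and connected, and $s$ takes a single value $c$ on it.

Let $K$ be the union of $C$ and all bounded components of $\RR^2\setminus C$.
It is a compact connected subset of $\DD$ that does not separate the plane, and
\[K\cap\Sph^1\subset\partial K\subset C.\]
Let $r\colon\DD\to W=\DD/K$ be the quotient map.
By Lemma~\ref{lem:moore}, $W$ is a disc-retract with boundary curve $r|_{\Sph^1}$.
Define $q\colon W\to Y$ by setting $q\circ r=c$ on $K$ and $q\circ r=s$ outside $K$.
Since $s=c$ on $\partial K$, the map $q$ is continuous and $q\circ r=s$ on $\Sph^1$.

For any path $\alpha$ from $x$ to $y$ in $\DD$, we have
\[|q(r(x))-q(r(y))|\le\length(s\circ\alpha).\]
This is clear unless exactly one end lies in $K$; in that case $\alpha$ meets $\partial K$, where $s=c$, and the inequality follows as well.
Applying it to subpaths, we see that the $q$-length of $r\circ\alpha$ is at most the $s$-length of $\alpha$.
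So Lemma~\ref{lem:test} applies with $p=r$.

As $t\to\infty$, the point $\beta(t)$ approaches $C$, and therefore $r(\beta(t))$ converges to the point $r(K)$.
Hence $r\circ\beta|_{[n,\infty)}$ extends to a path from $r(x_n)$ to $r(K)$ with the same $q$-length.
For any $z\in K$ we obtain
\[\lm{x_n-z}_s=\lm{r(x_n)-r(z)}_q\le 2^{1-n}.\qedhere\]
\end{proof}

\section{Polyhedral discs}\label{sec:poly}

Given a map $u$ from the vertices of a triangulation to a metric space and an edge $e=vw$, set $|e|_u=|u(v)-u(w)|$.

\begin{prop}\label{prop:poly}
Let $W$ be a triangulated disc with vertex set $V$, let $f$ be a map from $V$ to a $\CAT(0)$ space $Y$, and let $\eps>0$.
Then $W$ has a $\CAT(0)$ metric glued from nondegenerate flat triangles such that
\begin{enumerate}[(a)]
\item each edge $e$ has length at most $|e|_f+\eps$;
\item there is a short map $q\colon W\to Y$ that coincides with $f$ at the boundary vertices.
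\end{enumerate}
\end{prop}

We will use Tutte's embedding theorem \cite{T} in the form given by Michael Floater \cite{F}:
\textit{suppose that $h\colon V\to\RR^2$ sends the boundary vertices, in their cyclic order, to the vertices of a regular polygon, and sends each interior vertex to an average, with positive weights, of the images of its neighbors;
then the piecewise linear extension of $h$ is injective.}

\begin{proof}
Let $h_0\colon V\to\RR^2$ send the boundary vertices, in their cyclic order, to the vertices of a regular polygon of diameter $\eps/2$, and all other vertices to its center.
Set $Z=Y\times\RR^2$ and $u_0=(f,h_0)$.
Let $N$ be the number of edges and $\lambda=4N/\eps^2$.

The maps $u\colon V\to Z$ that coincide with $u_0$ at the boundary vertices form a finite power of $Z$, which is a $\CAT(0)$ space.
On this space consider the function
\[E(u)=\sum_e\exp\bigl[\lambda\cdot(|e|_u^2-|e|_{u_0}^2)\bigr].\]
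It is continuous and convex.
Its sublevel sets are bounded, since each vertex is joined to the boundary by a chain of edges.
By (\ref{fact:min}), it has a minimum point $u=(g,h)$.
Each term of $E(u)$ is at most $E(u_0)=N$, so
\begin{equation}\label{eq:edge}
|e|_u^2\le|e|_{u_0}^2+\tfrac{\ln N}{\lambda}\le|e|_f^2+\eps^2.
\end{equation}

\smallskip\noindent\textit{Triangles.}
Recall that $|e|_u^2=|e|_g^2+|e|_h^2$.
Differentiating $E$ with respect to $h(v)$ for an interior vertex $v$, we get
\[\sum_w c_{vw}\cdot(h(v)-h(w))=0,\]
where $w$ runs over the neighbors of $v$ and $c_{vw}>0$ is the term of $E(u)$ given by the edge $vw$.
By Tutte's theorem, the numbers $|e|_h$ satisfy the strict triangle inequalities on every triangle of $W$.
The numbers $|e|_g$ satisfy the nonstrict ones.
By Minkowski's inequality, the numbers $|e|_u$ satisfy the strict ones.

Thus we can give each triangle of $W$ the nondegenerate flat metric with side lengths $|e|_u$.
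Then (a) follows from \eqref{eq:edge}.
Map the edges isometrically to the corresponding geodesics in $Z$, and apply (\ref{fact:resh}) to each triangle.
This extends $u$ to a short map $u\colon W\to Z$.
Its $Y$-component $q$ satisfies (b).

\smallskip\noindent\textit{Angles.}
Suppose that the total angle at an interior vertex $v$ is $2\varphi<2\pi$.
Choose two unit-speed segments $a(t)$ and $b(t)$ that start at $v$ and divide this angle into two sectors of angle $\varphi$.
Let $z(t)\in Z$ be the midpoint of $u(a(t))$ and $u(b(t))$.

Any edge $e=vw$ divides one of the two sectors into angles $\psi$ and $\varphi-\psi$, where $0\le\psi\le\varphi<\pi$.
Unfolding these angles into the plane, we get
\begin{align*}
|a(t)-w|&\le|e|_u-t\cdot\cos\psi+o(t),\\
|b(t)-w|&\le|e|_u-t\cdot\cos(\varphi-\psi)+o(t).
\end{align*}
Since $u$ is short and the distance to $u(w)$ is convex,
\[|z(t)-u(w)|\le|e|_u-t\cdot\cos\tfrac\varphi2\cdot\cos(\tfrac\varphi2-\psi)+o(t).\]
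Both cosines are positive.
So for small $t>0$, moving $u(v)$ to $z(t)$ shortens all edges at $v$ and decreases $E$, which is impossible.
By (\ref{fact:link}), $W$ is $\CAT(0)$.
\end{proof}

\section{Key lemma}\label{sec:key}

\begin{lem}\label{lem:graph}
Let $s$ be a continuous map from $\DD$ to a metric space, $F\subset\DD$ a finite set, and $\eps>0$.
Then there is a finite graph $\Gamma\subset\DD$ such that any two distinct points $x,y\in F$ with $\lm{x-y}_s<\infty$ are joined in $\Gamma$ by an arc of $s$-length less than $\lm{x-y}_s+\eps$.
\end{lem}

\begin{proof}
For a path of finite $s$-length from $x$ to $y$, define its \emph{excess} as its $s$-length minus $\lm{x-y}_s$.
Passing to a subpath does not increase the excess.
If a subpath is replaced by a path $\beta$ with the same ends, then the excess grows by at most the excess of $\beta$.

Number the pairs in question from $1$ to $n$, and set $\eta=\eps/2^n$.
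By induction on $k$, we construct an arc $\alpha_k$ that joins the $k$-th pair, has excess less than $2^{k-1}\eta$, and is such that $\Gamma_k=\alpha_1\cup\dots\cup\alpha_k$ is a finite graph.
Then we can take $\Gamma=\Gamma_n$.

Join the $k$-th pair by an arc $\alpha$ with excess less than $\eta$.
Follow $\alpha$ until it first meets an arc $\alpha_i$ from the list $\alpha_1,\dots,\alpha_{k-1}$.
Go along $\alpha_i$ to the last point of $\alpha$ that lies on $\alpha_i$.
Remove $\alpha_i$ from the list, resume following $\alpha$, and repeat until the end of $\alpha$ is reached.

The resulting path uses at most one subarc of each $\alpha_i$.
So its excess is less than
\[\eta+\sum_{i<k}2^{i-1}\eta=2^{k-1}\eta.\]
The rest of the path consists of finitely many subarcs of $\alpha$ that meet $\Gamma_{k-1}$ and each other only at their ends.
Together with $\Gamma_{k-1}$ they form a finite graph.
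Erasing loops from the path gives $\alpha_k$.
\end{proof}

\begin{keylem}\label{lem:key}
Let $s$ be a continuous map from $\DD$ to a $\CAT(0)$ space $Y$, let $F\subset\DD$ be a finite set, and let $\eps>0$.
Then there are a $\CAT(0)$ space $W$ homeomorphic to $\DD$, a homeomorphism $\delta\colon\Sph^1\to\partial W$, a map $p\colon F\to W$, and a short map $q\colon W\to Y$ such that
\begin{enumerate}[(i)]
\item\label{key:short} $|p(x)-p(y)|\le\lm{x-y}_s+\eps$ for all $x,y\in F$;
\item\label{key:bry} $p=\delta$ and $q\circ\delta=s$ on $F\cap\Sph^1$;
\item\label{key:arc} $\length\delta|_I\le\length s|_I+\eps$ if $I=\Sph^1$ or $I$ is an arc of $\Sph^1$ with ends in $F$.
\end{enumerate}
\end{keylem}

\begin{proof}
Set $W=2\DD$ and $\delta(\theta)=2\theta$.
Extend $s$ to $W$ by $s(t\theta)=s(\theta)$ for $\theta\in\Sph^1$ and $1\le t\le2$.
Set $p(x)=2x$ for $x\in F\cap\Sph^1$, and $p(x)=x$ for all other $x\in F$.

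Take the graph $\Gamma\subset\DD$ provided by Lemma~\ref{lem:graph} for $\eps/2$.
Add to it the circle $\partial W$ and the radial segments from $\theta$ to $2\theta$ for $\theta\in F\cap\Sph^1$; these segments have zero $s$-length.
Triangulate $W$ so that the resulting finite graph is a subcomplex and all points of $F\cup p(F)$ are vertices.
Let $N$ be the number of edges.

Apply Proposition~\ref{prop:poly} to the restriction of $s$ to the vertices, with $\eps/(2N)$ in place of $\eps$.
We get a $\CAT(0)$ metric on $W$ and a short map $q$ that satisfies (\ref{key:bry}).
For any edge $e$, the number $|e|_s$ is at most the $s$-length of $e$.
Hence the new length of an arc or circle made of edges is at most its $s$-length plus $\eps/2$.
For the boundary this gives (\ref{key:arc}).
For the arcs in $\Gamma$, extended by the radial segments, it gives (\ref{key:short}).
\end{proof}

\section{Factorization lemma}\label{sec:fact}

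\begin{faclem}\label{lem:fact}
Let $s$ be a continuous map from $\DD$ to a $\CAT(0)$ space $Y$ such that $s|_{\Sph^1}$ is rectifiable.
Then there are a $\CAT(0)$ disc-retract $W$ with boundary curve $\delta$, a map $p\colon\DD\to W$ that extends $\delta$, and a short map $q\colon W\to Y$ such that $q\circ\delta=s|_{\Sph^1}$ and
\[|p(x)-p(y)|\le\lm{x-y}_s\]
for all $x,y\in\DD$.
Moreover, each point of $W$ lies on a geodesic with ends on $\delta$.
\end{faclem}

\begin{proof}
Fix $\theta_0\in\Sph^1$.
For each finite set $F\subset\DD$ that contains $\theta_0$, let $W_F$, $\delta_F$, $p_F$ and $q_F$ be provided by the key lemma for $\eps_F=1/\#F$.
Set $o_F=\delta_F(\theta_0)$.

Define the \emph{cone map} $\DD\to W_F$ by sending the radius from $0$ to $\theta\in\Sph^1$ with constant speed to $[o_F,\delta_F(\theta)]$.
It is continuous and restricts to a homeomorphism between the boundaries, so it is onto.
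In particular, by (\ref{key:arc}), the spaces $W_F$ have uniformly bounded diameters.

\smallskip\noindent\textit{The limit.}
The collections $\{F: x\in F\}$ for $x\in\DD$ have the finite intersection property.
Choose an ultrafilter $\omega$ that contains all of them; note that $\lim_\omega\eps_F=0$.
Let $(W,o)$ be the ultralimit of $(W_F,o_F)$, and set
\[p(x)=\lim\nolimits_\omega p_F(x),\qquad\delta(\theta)=\lim\nolimits_\omega\delta_F(\theta).\]
The maps $q_F$ send $o_F$ to $s(\theta_0)$, so they define a short map $W\to Y^\omega$.
Let $q$ be its composition with the nearest-point projection to $Y$.

By (\ref{key:short}) and (\ref{key:bry}), we have $|p(x)-p(y)|\le\lm{x-y}_s$, $p|_{\Sph^1}=\delta$ and $q\circ\delta=s|_{\Sph^1}$.
Since $s|_{\Sph^1}$ is rectifiable, small arcs of $\Sph^1$ have small $s$-length, so $\delta$ is continuous.
Therefore the cone map $r\colon\DD\to W$, which sends the radii to the geodesics $[o,\delta(\theta)]$, is continuous as well.
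It remains to check that $r$ is onto and that its fibers are as in Lemma~\ref{lem:moore}.

\smallskip\noindent\textit{Surjectivity.}
Let $w=\lim_\omega w_F$ be a point of $W$.
Choose $\theta_F\in\Sph^1$ such that $w_F\in[o_F,\delta_F(\theta_F)]$, and let $\theta=\lim_\omega\theta_F$.
Let $I\subset\Sph^1$ be an arc with $\theta$ in its interior.
For $\omega$-almost all $F$, the arc $I$ contains $\theta_F$ and has ends in $F$.
By (\ref{key:arc}),
\[\lim\nolimits_\omega|\delta_F(\theta_F)-\delta_F(\theta)|\le\length s|_I.\]
Shrinking $I$, we get $\lim_\omega\delta_F(\theta_F)=\delta(\theta)$, whence $w\in[o,\delta(\theta)]$.
Thus $r$ is onto.
In particular, $W$ is a compact $\CAT(0)$ space, and the last assertion of the lemma holds.

\smallskip\noindent\textit{Fibers} (compare \cite[Lemma~2.1]{LS}).
The fiber over $o$ is a union of radii of $\DD$.
So it is connected and does not separate the plane.

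Suppose $w=\lim_\omega w_F\ne o$.
The fiber over $w$ is compact, misses the center, and meets each radius at most once.
Hence the radial projection maps it homeomorphically to the set
\[J=\{\,\theta\in\Sph^1: w\in[o,\delta(\theta)]\,\}\subset\Sph^1\setminus\{\theta_0\}.\]
Let $\theta_1,\theta_2\in J$, and let $\theta$ lie between them in the interval $\Sph^1\setminus\{\theta_0\}$.
In the disc $W_F$, the two paths
\[[o_F,\delta_F(\theta)]\quad\text{and}\quad[\delta_F(\theta_1),w_F]\cup[w_F,\delta_F(\theta_2)]\]
intersect, since their ends alternate along the boundary.
In the limit we get a point $z\in[o,\delta(\theta)]$ that lies on $[w,\delta(\theta_j)]$ for $j=1$ or $2$.
Since $w\in[o,\delta(\theta_j)]$ and geodesics in $W$ are unique,
\[w\in[o,z]\subset[o,\delta(\theta)];\]
that is, $\theta\in J$.
So $J$ is connected, and the fiber is an arc or a point.
In either case it does not separate the plane.
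\end{proof}

\section{Proof assembling}\label{sec:proof}

\begin{proof}[Proof of the main theorem]
Since $|s(x)-s(y)|\le\lm{x-y}_s$ and $\delta_s$ is rectifiable, so is $s|_{\Sph^1}$.
Let $W$, $\delta$, $p$ and $q$ be provided by the factorization lemma (\ref{lem:fact}).
The space $W$ is geodesic and $q$ is short, so
\[\lm{p(x)-p(y)}_q\le|p(x)-p(y)|\le\lm{x-y}_s.\]
By Lemma~\ref{lem:test}, both inequalities are equalities.
Thus all distances in $\lm{\DD}_s$ are finite, and $p$ induces a distance-preserving map $\lm{\DD}_s\to W$ that takes $\delta_s$ to $\delta$.

By Proposition~\ref{prop:complete}, its image $p(\DD)$ is closed.
Given $x,y\in\DD$, join them by a path of $s$-length close to $\lm{x-y}_s$, and let $m$ divide this $s$-length in half.
Then $p(m)$ is an approximate midpoint of $p(x)$ and $p(y)$.
It follows that the closed set $p(\DD)$ contains the midpoint of any two of its points, so it is convex.
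It contains $\delta$, and each point of $W$ lies on a geodesic with ends on $\delta$.
Hence $p(\DD)=W$, which proves the first statement.

If $s|_{\Sph^1}=q\circ\delta$ is injective, then $\delta$ is a simple closed curve in the interior of the disc $W_\delta$.
The set $\Sph^1\times(0,1]$ is connected, and it is open and closed in the complement of this curve; so it is the outer component.
Therefore $W$ consists of the curve and its inside.
By the Schoenflies theorem, $W$ is a disc.
\end{proof}

\end{document}
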